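\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\st}{\mathsf{s}}

\title{All Conserved 4d Three-Point Functions from Ambitwistors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every conserved three-point structure of twist-two operators in a four-dimensional CFT, in arbitrary Lorentz representations, is an ambitwistor Penrose transform. Earlier constructions were confined to the balanced sector, with equal total numbers of dotted and undotted indices, and were tested at low spin. We classify the unbalanced correlators. Each choice of spins admits at most one, we determine exactly when it exists, and we obtain it from a pole at $\det(Z_i\cdot W_j)=0$. In the balanced sector we evaluate the transform in closed form for all spins, prove that powers of the cross-ratio give a basis, and prove the parity rule conjectured by Carrillo Gonz\'alez and Keseman. We also give contours on which neither logarithms nor the infinity twistor are needed.
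\end{abstract}

\section{Introduction}

Twistor variables often turn differential constraints on an observable into statements about homogeneity and holomorphy. This is familiar for scattering amplitudes \cite{Witten}, and it also holds for conserved currents on the three-dimensional boundary of (A)dS \cite{Baumann}. For a four-dimensional boundary the appropriate setting is ambitwistor space, whose Penrose transform produces divergence-free fields \cite{BM}.

Carrillo Gonz\'alez and Keseman \cite{CK} used this fact to propose two- and three-point functions of twist-two operators. Their three-point representatives contain three logarithms and an integer power of a cross-ratio. They tested on low-spin examples that these span the conserved structures and obey a simple parity rule. Their construction requires the correlator to be \emph{balanced}, meaning that it has as many dotted as undotted indices, and they left the unbalanced case open. The real ambitwistor correlators of \cite{Bala}, which grew out of the Grassmannian of \cite{BalaG}, are also built from the contractions $Z_i\cdot W_j$ alone. Their counting was checked up to spin five.

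Much is known in position space. Generating functions for symmetric currents were found in \cite{Stanev,Zhib}, and free-field correlators were computed with twistor methods in \cite{GV}. Buchbinder and Stone studied mixed-symmetry currents by computer algebra and proposed a classification \cite{BS22,BS23}. Heslop and Puerta Ramisa derived a compact formula for conserved structures in general Lorentz representations from analytic superspace \cite{HP}. We therefore claim no novelty for the number of balanced structures or for their position-space form. Unbalanced structures occur in the examples of \cite{BS22}, but we know of no proof of their classification and no twistor description of them.

Our first goal is to settle the unbalanced sector. We prove that it contains at most one structure for given spins, and we give a necessary and sufficient condition for its existence. The structure comes from a conformal invariant that is defined only on the hypersurface $\det(Z_i\cdot W_j)=0$.

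Our second goal is to establish the balanced construction for all spins. We evaluate the representatives of \cite{CK} exactly and prove their completeness directly from the conservation equations. The parity rule follows. Together, the two sectors show that the ambitwistor transform misses no conserved three-point structure.

Section~\ref{sec:back} fixes notation. Section~\ref{sec:cons} reduces conservation to an algebraic problem and states the classification. Section~\ref{sec:bal} evaluates the balanced correlators, and Section~\ref{sec:prop} discusses parity and compares with \cite{CK}. Section~\ref{sec:unbal} constructs the unbalanced correlators. Completeness is proved in Appendices~\ref{app:bal} and~\ref{app:unbal}, and Appendix~\ref{app:log} relates our contours to the logarithmic prescription.

\section{Background material}\label{sec:back}

\subsection{Twist-two operators and conservation}

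Let $O_i$, $i=1,2,3$, be a primary with $s_i$ undotted and $\bar s_i$ dotted indices. We set
\begin{equation}
S_i=\frac{s_i+\bar s_i}{2},\qquad \Delta_i=2+S_i,\qquad \kappa=\frac14\sum_i(s_i-\bar s_i).
\end{equation}
The operator is conserved if $s_i\bar s_i>0$ and obeys no equation otherwise. A \emph{conserved structure} is a complex solution of the conformal Ward identities and of these conservation equations at separated points. We impose no reality or permutation conditions unless we say so. The balanced sector is $\kappa=0$. A reflection exchanges $s_i$ and $\bar s_i$, so we take $\kappa\ge0$ throughout.

\subsection{Ambitwistor space}

We write a point as a $2\times2$ matrix $x$, with $x^2=\det x$. For a column spinor $\lambda$ and a row spinor $\pi$, the incidence relations are
\begin{equation}
Z=(\lambda,x\lambda),\qquad W=(-\pi x,\pi),\qquad t_{ij}=Z_i\cdot W_j=\pi_jx_{ij}\lambda_i .
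\end{equation}
Let $\mathcal P_d$, with $d=(s_i;\bar s_i)$, be the space of polynomials of degree $s_i$ in $\lambda_i$ and $\bar s_i$ in $\pi_i$. We regard a correlator as an $x$-dependent linear functional $\Phi$ on $\mathcal P_d$. Its usual polarised form is its value on
\begin{equation}\label{pol}
P=\prod_i(\xi_i\lambda_i)^{s_i}(\pi_i\sigma_i)^{\bar s_i}.
\end{equation}
The Penrose transform of a representative $f(Z_i,W_i)$ of weights $(-s_i-2,-\bar s_i-2)$ on a contour $\Gamma$ is
\begin{equation}\label{PT}
\Phi[P]=\int_\Gamma\prod_iD\lambda_iD\pi_i\;P\,f .
\end{equation}

A traceless matrix $g=\left(\begin{smallmatrix}g_1&g_2\\g_3&g_4\end{smallmatrix}\right)$ acts by $\delta Z=gZ$ and $\delta W=-Wg$. This gives $\delta x=g_3+g_4x-xg_1-xg_2x$, $\delta\lambda=U\lambda$ and $\delta\pi=-\pi V$, with $U=g_1+g_2x$ and $V=g_4-xg_2$. The Ward identity for primaries of dimension $2+S_i$ reads
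\begin{equation}\label{ward}
\sum_i\delta x_i\cdot\partial_{x_i}\Phi[P]=\Phi\Big[\sum_i\big(U_i\lambda_i\cdot\partial_{\lambda_i}-\pi_iV_i\cdot\partial_{\pi_i}+\tr U_i-\tr V_i\big)P\Big].
\end{equation}

We identify $\pi$ with a column spinor through $\pi\lambda=\br{\lambda\pi}$, and define a matrix $K_i$ by $K_i\mu=\br{\lambda_i\mu}\pi_i$. It satisfies $K_i\lambda_i=0$, $\pi_iK_i=0$ and $\tr K_i=\br{\lambda_i\pi_i}$. Conservation at $x_i$ is the condition
\begin{equation}\label{div}
\sum_{a,b}\frac{\partial}{\partial (x_i)_{ab}}\Phi\big[(K_i)_{ab}P'\big]=0
\end{equation}
for every $P'$ whose degrees in $\lambda_i$ and $\pi_i$ are lower by one. If $f$ is invariant and $\Gamma$ is a closed cycle that varies continuously with $x$, then \eqref{PT} satisfies \eqref{ward}. It also satisfies \eqref{div}, because $K_i\cdot\partial_{x_i}$ annihilates $Z_i$ and $W_i$.

\section{Conserved correlators in a conformal frame}\label{sec:cons}

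\subsection{Conformal invariance}

Three distinct Euclidean points can be moved to $x_i=z_i\mathbf 1$ with $z_i$ real. The stabiliser is an $SU(2)$ acting on all six spinors. Conformal structures correspond one-to-one to invariant functionals on $\mathcal P_d$ in this frame \cite{KSD}, or equivalently to functionals on the subspace $\mathcal R_d$ of invariant polynomials. Invariance under $-1\in SU(2)$ requires $2\kappa\in\mathbb Z$.

The invariants are generated by spinor brackets \cite{Weyl}. We write
\begin{equation}
n_{ij}=\br{\lambda_i\pi_j},\qquad v_i=n_{ii},\qquad(\alpha_1,\alpha_2,\alpha_3)=(\br{\lambda_2\lambda_3},\br{\lambda_3\lambda_1},\br{\lambda_1\lambda_2}),
\end{equation}
so that $t_{ij}=z_{ij}n_{ij}$. A product $\br{\lambda\lambda}\br{\pi\pi}$ is a minor of $n$. Hence $\mathcal R_d$ is spanned by monomials
\begin{equation}\label{mono}
\alpha^ev^a\prod_{i\ne j}n_{ij}^{\nu_{ij}},\qquad |e|=e_1+e_2+e_3=2\kappa .
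\end{equation}
The Schouten identity gives
\begin{equation}\label{schouten}
\sum_i\alpha_in_{ij}=0 .
\end{equation}
The balanced invariants form the ring $\mathbb C[n_{ij}]/(\det n)$ \cite{Weyl}.

\subsection{Conservation}

For a constant matrix $K$, take
\[
g=\begin{pmatrix}z_3K&-K\\z_2z_3K&-z_2K\end{pmatrix}-\tfrac14z_{32}(\tr K)\,\mathbf 1 .
\]
Then $\delta x=(x-z_2)K(x-z_3)$, so only $x_1$ moves. Equation \eqref{ward} becomes
\begin{multline}
z_{12}z_{13}\,K\cdot\partial_{x_1}\Phi[P]=\Phi\Big[z_{31}(K\lambda_1\cdot\partial_{\lambda_1}+\tr K)P-z_{12}(\pi_1K\cdot\partial_{\pi_1}+\tr K)P\\
+z_{32}\big(K\lambda_2\cdot\partial_{\lambda_2}-\pi_3K\cdot\partial_{\pi_3}-\kappa\tr K\big)P\Big].
\end{multline}
Insert this in \eqref{div}. The first two terms become multiples of $\partial_{\lambda_1}\cdot(K_1\lambda_1P')$ and $\partial_{\pi_1}\cdot(\pi_1K_1P')$, which vanish. Conservation at $x_1$ is therefore $\Phi[X_1P']=0$, where
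\begin{equation}
X_1=\br{\lambda_1\lambda_2}\,\pi_1\cdot\partial_{\lambda_2}+\br{\pi_1\pi_3}\,\lambda_1\cdot\partial_{\pi_3}-\kappa v_1 .
\end{equation}
The divergence is itself conformally covariant, so it suffices to impose this in the frame and on invariant $P'$.

The operator $X_1$ commutes with multiplication by every off-diagonal $n_{ij}$. Let $m_i=\partial\det n/\partial v_i$ be the principal minors, for example $m_3=v_1v_2-n_{12}n_{21}$. Acting on the generators gives
\begin{equation}\label{X}
X_1=m_3\partial_{v_2}-m_2\partial_{v_3}+\alpha_3\big(v_1\partial_{\alpha_3}-n_{31}\partial_{\alpha_1}\big)-\kappa v_1 .
\end{equation}
The operators $X_2$ and $X_3$ follow by cyclic permutation. The space of conserved structures is thus
\begin{equation}\label{coker}
\mathcal C_d=\Big(\mathcal R_d\big/\big(X_1\mathcal R+X_2\mathcal R+X_3\mathcal R\big)_d\Big)^* .
\end{equation}
If $s_i\bar s_i=0$, there is nothing for $X_i$ to act on, so scalar and chiral operators need no separate treatment.

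\subsection{The classification}

We say that the triangle inequalities hold if each $S_i$ is at most the sum of the other two. With $\{i,j,l\}=\{1,2,3\}$ and $2\kappa\in\mathbb Z_{\ge0}$, we will prove
\begin{equation}\label{main}
\boxed{\dim\mathcal C_d=\begin{cases}
N_d=1+\displaystyle\min_{i\ne j}\{s_i+\bar s_i,\ s_i+s_j,\ \bar s_i+\bar s_j\}&\kappa=0,\\[2pt]
1&\kappa>0\text{ and the triangle inequalities hold},\\[2pt]
1&\kappa\in\mathbb Z_{>0},\ S_i>S_j+S_l,\ s_j,s_l\ge\kappa,\\[2pt]
0&\text{otherwise}.
\end{cases}}
\end{equation}
Every one of these structures is a Penrose transform. The representatives are given in \eqref{fp} for $\kappa=0$ and in \eqref{fun} for $\kappa>0$.

\section{Two- and three-point functions}\label{sec:bal}

\subsection{The sphere contour and two-point functions}

The complement of $\pi x\lambda=0$ in $\mathbb{CP}^1\times\mathbb{CP}^1$ contains the sphere $\pi=\lambda^\dagger x^{-1}$. Contours of this kind are classical in twistor diagram theory \cite{PM}. We absorb a factor $\pm2\pi i$ into the measure so that, for $P$ of degree $n$ in both spinors,
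\begin{equation}\label{sphere}
\int_{S^2}\frac{D\lambda D\pi\,P}{(\pi x\lambda)^{n+2}}=\frac{\br{P}}{(n+1)!\,\det x}.
\end{equation}
Here $\br{P}$ is the sum of Wick contractions with $\br{\lambda^a\pi_b}=(x^{-1})^a{}_b$. To prove \eqref{sphere}, change variables to set $x=\mathbf 1$. Both sides are then $SU(2)$-invariant, and such a functional is unique up to scale. They agree on $P=(\pi\lambda)^n$.

Using one sphere for each pole, we find
\begin{equation}
\int_{S^2\times S^2}\prod_iD\lambda_iD\pi_i\,\frac{P}{t_{12}^{2+s}\,t_{21}^{2+\bar s}}
=\frac{(\xi_1x_{12}^{-1}\sigma_2)^s(\xi_2x_{21}^{-1}\sigma_1)^{\bar s}}{(s+1)(\bar s+1)(x_{12}^2)^2}.
\end{equation}
This is the two-point function of an $(s,\bar s)$ operator with its conjugate. The infinity twistor used in \cite{CK} is therefore avoidable, provided the contour is allowed to link different insertions.

\subsection{Three-point spinning correlators}

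Let $\kappa=0$ and $\st=\sum s_i=\sum\bar s_i$. Consider
\begin{equation}\label{fp}
f_p=\frac{t_{12}^At_{23}^Bt_{31}^C}{t_{13}^{a+2}\,t_{32}^{b+2}\,t_{21}^{c+2}},\qquad
\begin{aligned}(A,B,C)&=(p,\ p+s_1-\bar s_3,\ p+\bar s_2-s_3),\\(a,b,c)&=(A+s_1,\ C+s_3,\ B+s_2),\end{aligned}
\end{equation}
for integers $p\ge p_{\min}=\max(0,\bar s_3-s_1,s_3-\bar s_2)$. Raising $p$ by one multiplies $f_p$ by the cross-ratio $u=t_{12}t_{23}t_{31}/(t_{13}t_{32}t_{21})$. Let $\Phi_p$ be the transform of $f_p$ on the product of the three spheres attached to its poles.

The representative $\widetilde f_{3,p}$ of \cite{CK} is $f_p\log t_{12}\log t_{23}\log t_{31}$. Appendix~\ref{app:log} shows that their iterated residue equals $\Phi_p$, up to a constant that depends neither on $p$ nor on the spins. Their other branch is obtained by exchanging $Z$ with $W$ and $s_i$ with $\bar s_i$.

To write the answer, define $Y_{ij}=\xi_iy_{ij}\sigma_j$ with
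\begin{equation}
y_{12}=y_{21}=x_{21}^{-1},\quad y_{23}=y_{32}=x_{32}^{-1},\quad y_{13}=y_{31}=x_{13}^{-1},\quad y_{ii}=\sum_{j\ne i}y_{ij}.
\end{equation}
These are the standard balanced conformal covariants \cite{EKS}. Set
\begin{equation}\label{T}
T_k=\sum_{\nu_{12}-\nu_{21}=k}\ \prod_{i,j}\frac{Y_{ij}^{\nu_{ij}}}{\nu_{ij}!},
\end{equation}
where $\nu$ runs over $3\times3$ matrices of non-negative integers with row sums $s_i$ and column sums $\bar s_j$. Polynomials of this type appear in \cite{Stanev,Zhib,HP}. With $k_0=s_1-\bar s_1-\bar s_3$, we have
\begin{equation}\label{closed}
\boxed{\Phi_p=\frac{A!\,B!\,C!\,\prod_is_i!\,\bar s_i!}{(a+1)!(b+1)!(c+1)!}\ \frac1{x_{12}^2x_{23}^2x_{31}^2}\sum_{l\ge0}(-1)^l\binom{l+\st+1}{l}T_{p+k_0-l}.}
\end{equation}

\paragraph{Derivation.}
Both sides are covariant, so we may work in the frame. As in \cite{Baumann,Bala}, we exponentiate the invariants. For an invertible $3\times3$ matrix $M$, the Gaussian integral with weight $\exp(-\sum M_{ij}n_{ij})$ is
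\begin{equation}\label{gauss}
E[P]=(\det M)^{-2}\br{P}_M,\qquad\br{\lambda_i^a\pi_{j,b}}_M=G_{ij}\delta^a_b,\qquad G=(M^{-1})^T .
\end{equation}
It converges for positive Hermitian $M$ and $\pi=\lambda^\dagger$, and continues rationally in $M$. It satisfies $E[n_{ij}P]=-\partial E[P]/\partial M_{ij}$. Choose $M$ so that the exponent is
\[
-t_{13}-t_{32}-t_{21}+\epsilon_1t_{12}+\epsilon_2t_{23}+\epsilon_3t_{31}.
\]
At $\epsilon_i=0$ the integral splits into three Gaussians of the form \eqref{sphere}. The coefficient of $\epsilon_1^A\epsilon_2^B\epsilon_3^C$ in $E[P]$ is thus $\Phi_p[P]\,(a+1)!(b+1)!(c+1)!/(A!B!C!)$.

On the other hand, with $\tau=\epsilon_1\epsilon_2\epsilon_3$, we have $\det M=z_{13}z_{32}z_{21}(1+\tau)$ and
\begin{equation}\label{G}
G=\frac1{1+\tau}\begin{pmatrix}\epsilon_2y_{11}&\epsilon_2\epsilon_3y_{12}&y_{13}\\y_{21}&\epsilon_3y_{22}&\epsilon_1\epsilon_3y_{23}\\\epsilon_1\epsilon_2y_{31}&y_{32}&\epsilon_1y_{33}\end{pmatrix}.
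\end{equation}
A Wick contraction with $\nu_{ij}$ lines from $\lambda_i$ to $\pi_j$ carries $\epsilon_1$ to the power $\nu_{23}+\nu_{31}+\nu_{33}=k-k_0$. The powers of $\epsilon_2$ and $\epsilon_3$ exceed this by $B-A$ and $C-A$. For the polynomial \eqref{pol}, therefore,
\begin{equation}\label{gen}
E[P]=\frac{\epsilon_2^{B-A}\epsilon_3^{C-A}\prod_is_i!\,\bar s_i!}{(z_{12}z_{23}z_{31})^2(1+\tau)^{\st+2}}\sum_k\tau^{k-k_0}T_k .
\end{equation}
Taking the coefficient of $\tau^p$ gives \eqref{closed}.

\paragraph{The range of $k$.}
Call $\nu$ \emph{reduced} if $\nu_{ij}\nu_{ji}=0$ for all $i\ne j$. Replacing $n_{ij}n_{ji}$ by $v_iv_j$ reduces any monomial without changing $d$ or $k$. The row and column sums imply
\[
(\nu_{12}-\nu_{21},\ \nu_{23}-\nu_{32},\ \nu_{31}-\nu_{13})=(k,\ k+s_2-\bar s_2,\ k-s_1+\bar s_1),
\]
so $k$ determines a reduced matrix completely. Its $i$th diagonal entry is non-negative exactly when the $i$th of these differences lies in $[-\bar s_i,s_i]$. Thus $k$ ranges over the integers in
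\begin{equation}\label{range}
[-\bar s_1,s_1]\cap[-s_2,\bar s_2]\cap[k_0,\ k_0+s_3+\bar s_3].
\end{equation}
Comparing the three upper ends with the three lower ends, and using $\kappa=0$, shows that there are $N_d$ such integers. The smallest is $p_{\min}+k_0$.

Appendix~\ref{app:bal} proves that these $T_k$, divided by $x_{12}^2x_{23}^2x_{31}^2$, form a basis of $\mathcal C_d$. Since \eqref{closed} is triangular with non-zero diagonal,
\begin{equation}\label{basis}
\boxed{\Phi_{p_{\min}},\ \Phi_{p_{\min}+1},\ \dots,\ \Phi_{p_{\min}+N_d-1}\ \text{ form a basis of }\mathcal C_d .}
\end{equation}
In particular, one branch already gives every balanced structure.

\section{Properties of the balanced correlators}\label{sec:prop}

\subsection{Parity}

Let $s_i=\bar s_i$. Transposing $x$ reflects one coordinate, so parity acts by $x\to x^T$, $\lambda\leftrightarrow\pi^T$ and $\xi\leftrightarrow\sigma^T$. It sends $t_{ij}$ to $-t_{ji}$ and maps the spheres of one branch to those of the other, preserving the normalisation \eqref{sphere}. The total degree of $f_p$ in the $t_{ij}$ is $-\st-6$. The parity projections are therefore
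\begin{equation}
\boxed{\Phi_p^{\rm even/odd}=\tfrac12\Big(\Phi_p\pm(-1)^{s_1+s_2+s_3}\,\Phi_p\big|_{Z\leftrightarrow W}\Big),}
\end{equation}
which is the rule conjectured in \cite{CK}.

Parity also sends $Y_{ij}$ to $Y_{ji}$, and hence $T_k$ to $T_{-k}$. Here \eqref{range} is $|k|\le\min s_i$. By triangularity, the first $\min s_i+1$ even projections are a basis of the even sector, and the first $\min s_i$ odd projections are a basis of the odd sector.

\subsection{Comparison with low spins}

For three scalars, \eqref{closed} gives the coefficient $(-1)^p/(p+1)^2$ found in \cite{CK}.

For three vector currents, put $\mathsf V=Y_{11}Y_{22}Y_{33}$ and $\mathsf H=Y_{11}Y_{23}Y_{32}+\text{cyclic}$. Then $T_0=\mathsf V+\mathsf H$. The identity $\det(\xi_i\sigma_j)=0$ gives $T_1+T_{-1}=\mathsf V-\mathsf H$. Dropping the common denominator, we have $\Phi_0=T_{-1}/8$ and $\Phi_1=(T_0-5T_{-1})/216$, so
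\begin{equation}
\Phi_0^{\rm even}-9\Phi_1^{\rm even}=\frac{3\mathsf V-5\mathsf H}{24},\qquad\Phi_0^{\rm even}+3\Phi_1^{\rm even}=\frac{3\mathsf V-\mathsf H}{72}.
\end{equation}
The unique $\br{JJO}$ structure is $Y_{11}Y_{22}+Y_{12}Y_{21}$ here and $H_{12}-2V_1V_2$ in \cite{CK}, which fixes the dictionary between the two notations. The combinations above then have $a_1/a_2=6/5$ and $a_1/a_2=6$. These are the Yang--Mills and $F^3$ ratios that \cite{CK} matched numerically to the same combinations.

\section{Beyond the balanced sector}\label{sec:unbal}

A function of the $t_{ij}$ has equal total weights in $Z$ and $W$, so it cannot describe $\kappa\ne0$. Three twistors are also too few to contract with $\epsilon_{ABCD}$. There is, however, a further invariant on the hypersurface
\begin{equation}
\det t=t_{12}t_{23}t_{31}+t_{13}t_{32}t_{21}=0,
\end{equation}
that is, $u=-1$. The same locus supports balanced real correlators in \cite{Bala}.

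\subsection{Constructing the representative}

For a reference twistor $Z_*$, define
\begin{equation}
\Lambda=\frac{\br{Z_1Z_2Z_3Z_*}}{Z_*\cdot\widehat W},\qquad\widehat W=-t_{23}t_{32}W_1+t_{23}t_{31}W_2+t_{21}t_{32}W_3 .
\end{equation}
We have $Z_2\cdot\widehat W=Z_3\cdot\widehat W=0$ and $Z_1\cdot\widehat W=\det t$. On $\det t=0$, numerator and denominator are linear forms in $Z_*$ that vanish on the same three twistors. There $\Lambda$ is independent of $Z_*$ and conformally invariant. Its weights are $(1,0,0)$ in the $Z_i$ and $(-1,-1,-1)$ in the $W_i$. For $\kappa>0$ we take
\begin{equation}\label{fun}
\boxed{f=\frac{\Lambda^{-\kappa}}{\det t}\ \frac{t_{13}^{\bar s_2-s_1+2\kappa}\;t_{21}^{s_3-\bar s_1-\kappa}\;t_{23}^{\bar s_1-s_2-s_3-1+\kappa}}{t_{12}^{\bar s_2+1+\kappa}\;t_{31}^{s_3+1}},}
\end{equation}
with a contour that encircles the pole $\det t=0$. The exponents give the required weights. The remaining freedom, a power of $u$, is constant on the pole.

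To compute the residue, work in the frame. The three $\lambda_i$ parametrise $PSL(2,\mathbb C)$, with $D\lambda_1D\lambda_2D\lambda_3=\alpha_1\alpha_2\alpha_3\,dh$ for a Haar form $dh$. For the $\pi_i$ we use $\rho_1=\alpha_3n_{31}/(\alpha_2n_{21})$ and its cyclic images, whose product is $-u$. Then
\[
\prod_iD\lambda_iD\pi_i=\pm\prod_{i\ne j}n_{ij}\;dh\prod_id\log\rho_i .
\]
On the pole we can rescale the spinors so that $n_{ij}=1$ for $i\ne j$ and $\alpha_2+\alpha_3=1$. By \eqref{schouten}, the invariants are then
\begin{equation}\label{phi}
\alpha=(r,w,1-w),\qquad v_1=-\frac1r,\qquad v_2=1-\frac{1+r}w,\qquad v_3=1-\frac{1+r}{1-w}.
\end{equation}
We write $\varphi(P)$ for the value of an invariant $P$ on this family of spinors.

Choose $Z_*=(0,\lambda_1)$. The numerator of $\Lambda$ is $z_{32}\alpha_2\alpha_3$ and its denominator is $z_{23}^2(v_1-1)$, so $\Lambda=rw(1-w)/(z_{23}(1+r))$. Also $d\log\rho_1\,d\log\rho_2=\pm dr\,dw/(rw(1-w))$. We integrate $h$ over $SU(2)$, which projects $P$ onto $\mathcal R_d$. Up to a non-zero factor depending only on the $z_i$, the transform becomes
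\begin{equation}\label{L}
L[P]=\int\frac{dr}{2\pi i}\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dw}{2\pi i}\ \omega\,\varphi(P),\qquad\omega=\frac{(1+r)^\kappa}{[rw(1-w)]^{\kappa+1}},
\end{equation}
with principal branches. The residue form is invariant, so transporting the contour with the conformal group gives the correlator at arbitrary points.

\subsection{Contours and conservation}

Let $\delta=S_1-S_2-S_3$. After a cyclic relabelling, the unbalanced cases of \eqref{main} with $\dim\mathcal C_d=1$ are the following.
\begin{center}
\begin{tabular}{cll}
\hline
&Spins&Contour in $r$\\
\hline
I&triangle inequalities hold, and $\kappa\notin\mathbb Z$ or all $s_i\ge\kappa$&$|r|=1$, from $-1$ to $-1$\\
II&triangle inequalities hold, $\kappa\in\mathbb Z$ and $s_1<\kappa$&$[-1,0]$\\
III&$\delta>0$, $\kappa\in\mathbb Z$ and $s_2,s_3\ge\kappa$&$(-\infty,-1]$\\
\hline
\end{tabular}
\end{center}
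These contours have boundaries, so we check convergence and conservation directly. We will use Cauchy's beta integrals \cite{DLMF},
\begin{equation}\label{beta}
\int_{|r|=1}\frac{dr}{2\pi i}\frac{(1+r)^\kappa}{r^{\mu+1}}=\frac{\Gamma(\kappa+1)}{\Gamma(\mu+1)\Gamma(\kappa-\mu+1)},\qquad
\int\frac{dw}{2\pi i}\frac1{w^\mu(1-w)^{\mu'}}=\frac{\Gamma(\mu+\mu'-1)}{\Gamma(\mu)\Gamma(\mu')},
\end{equation}
the second of which holds for $\mu+\mu'>1$.

\paragraph{Convergence.}
Counting degrees in the monomial \eqref{mono} gives
\begin{equation}\label{deg}
e_1-a_1=2\kappa-s_1+\nu_{12}+\nu_{13},\qquad\delta=a_1-a_2-a_3-e_1-\nu_{23}-\nu_{32}.
\end{equation}
The function $\omega\varphi(P)$ is a finite sum of products of a function of $r$ and a function of $w$. It is $O(w^{-2})$ at large $w$. By \eqref{deg} it is $O(r^{\kappa-s_1-1})$ at small $r$ and $O(r^{-\delta-1})$ at large $r$. Hence \eqref{L} converges absolutely in all three cases.

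\paragraph{Conservation.}
Applying \eqref{X} and its cyclic images on the family \eqref{phi}, and writing $F=\omega\varphi(P')$, we find
\begin{equation}\label{total}
\begin{aligned}
\omega\varphi(X_1P')&=\partial_w\Big(\frac{w(1-w)}rF\Big),\\
\omega\varphi(X_2P')&=-\partial_r\Big(\frac{r(1+r)(1-w)}wF\Big)-\partial_w\big(r(1-w)F\big),\\
\omega\varphi(X_3P')&=\partial_r\Big(\frac{r(1+r)w}{1-w}F\Big)-\partial_w\big(rwF\big).
\end{aligned}
\end{equation}
In the last two lines the boundary terms at $r=-1$ and $w=\pm i\infty$ vanish. In case II, $P'$ has the same $s_1$ as $P$, so $F$ is bounded at $r=0$ and that boundary term vanishes too. In case III, $P'$ has $\delta$ increased by one, so the boundary term at infinity is $O(r^{-\delta})$ and vanishes.

In the first line, the bracket has finite limits as $w\to\pm i\infty$. For integer $\kappa$ it is rational in $w$ and the two limits cancel. For half-integer $\kappa$ we are in case I, and their difference is a combination of $(1+r)^\kappa r^{-\kappa-2-l}$ with integers $l\ge0$. Each of these integrates to zero by \eqref{beta}. Thus $L[X_iP']=0$ for all $i$, and $L\in\mathcal C_d$.

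\paragraph{Non-vanishing.}
When the triangle inequalities hold, Appendix~\ref{app:unbal} shows that $\mathcal R_d$ contains a monomial free of the $v_i$. In case I with integer $\kappa$, it can be chosen with all $e_i\le\kappa$. For such monomials in case I, \eqref{beta} gives
\begin{equation}\label{moment}
L\Big[\alpha^e\prod_{i\ne j}n_{ij}^{\nu_{ij}}\Big]=\frac{\Gamma(\kappa+1)}{\prod_i\Gamma(\kappa+1-e_i)}\ne0 .
\end{equation}
In case II, \eqref{deg} forces $e_1>\kappa$, and hence $e_2,e_3<\kappa$. The $w$ integral is then positive and the $r$ integrand has a fixed sign. In case III we evaluate $L$ on
\begin{equation}\label{Theta}
\Theta=v_1^\delta(\alpha_2\alpha_3)^\kappa\,n_{12}^{\bar s_2}\,n_{13}^{\bar s_3}\,n_{21}^{s_2-\kappa}\,n_{31}^{s_3-\kappa}\in\mathcal R_d .
\end{equation}
The $w$ integral equals one, and the $r$ integrand again has a fixed sign. So $L\ne0$ in every case. Appendix~\ref{app:unbal} shows that there are no other structures, which completes the proof of \eqref{main} for $\kappa>0$.

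\subsection{Examples}

Suppose that $O_1$ and $O_2$ are identical and that case I applies. Take $z=(-1,1,0)$. The conformal transformation $x\to-x$, $\pi\to-\pi$ exchanges the first two points and contributes $(-1)^{\sum\bar s_i}$. Relabelling the spinors in \eqref{moment} contributes $(-1)^{2\kappa}$. The product is $(-1)^{2S_1+S_3}$, so the structure is compatible with statistics exactly when $S_3$ is even.

Now let $Q$ be a current of type $(2l,1)$, $J$ a vector current and $T$ the stress tensor. For every $l\ge1$, \eqref{main} gives three structures for $\br{\bar QQJ}$ and four for $\br{\bar QQT}$. It gives one each for $\br{QQJ}$ and $\br{QQT}$, and Fermi statistics removes the former. These are the results of \cite{BS22}, some of which were established there only for small $l$.

It was remarked in \cite{BS23} that triangle inequalities seem to play no role in four dimensions. Equation \eqref{main} shows that they matter in the unbalanced sector. Two distinct $(2,1)$ currents and an $(s,s)$ current have $\kappa=\frac12$, and admit a structure only for $s\le3$. Two distinct $(3,1)$ currents and an $(s,s)$ current have $\kappa=1$, and admit exactly one for every $s$.

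\section{Conclusions}

We have shown that the ambitwistor Penrose transform produces every conserved three-point structure of twist-two operators. Balanced structures come from the monomials \eqref{fp} on a product of three spheres, and their transform is \eqref{closed}. Unbalanced structures come from the simple pole of \eqref{fun}. They are unique when they exist, and \eqref{main} states when that is.

Some questions remain. We defined the transforms by explicit contours, and we have not given the unbalanced ones a \v Cech interpretation. Our analysis is at separated points and says nothing about contact terms. We have also not found single-term representatives for the Yang--Mills and Einstein correlators, although \eqref{closed} turns that search into linear algebra at any given spin.

\appendix

\section{Completeness in the balanced sector}\label{app:bal}

Let $\mathcal S=\mathbb C[n_{ij}]$ be the polynomial ring in nine independent variables, and put $D=\det n$ and $\mathcal B=\sum_iX_i\mathcal S$. Divergences below refer to the variables $(v_1,v_2,v_3)$. A divergence-free polynomial vector field is a curl, so \eqref{X} gives
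\begin{equation}
\mathcal B=\{m\cdot\mathbf A:\ \operatorname{div}\mathbf A=0\}.
\end{equation}
Set $H_d=\mathcal S_d/\mathcal B_d$, and let $d-1$ denote $d$ with all six entries lowered by one. Since $X_iD=0$, multiplication by $D$ maps $H_{d-1}$ to $H_d$. By \eqref{coker}, $\mathcal C_d$ is dual to $H_d/DH_{d-1}$. The module $H$, together with $D$ and the map $\beta$ below, is an algebraic version of the Brieskorn lattice \cite{Bries}.

For invertible $M$ with zero diagonal, define
\[
E_\ell[P]=P(-\partial_M)(\det M)^{-\ell}\big|_{M_{ii}=0}.
\]
Then $E_2$ is the Gaussian \eqref{gauss}. For $P\in\mathcal S_d$, the product $(\det M)^\ell E_\ell[P]$ is a polynomial in $\ell$, whose coefficient of $\ell^{\st}$ is $P(G)$. Cayley's identity \cite{CSS} states that
\begin{align*}
m_i(\partial_M)(\det M)^{-\ell}&=\ell(\ell-1)M_{ii}(\det M)^{-\ell-1},\\
D(-\partial_M)(\det M)^{-\ell}&=\ell(\ell-1)(\ell-2)(\det M)^{-\ell-1}.
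\end{align*}
Differentiating and then setting $M_{ii}=0$ gives
\begin{equation}\label{cayley}
E_\ell[m\cdot\mathbf A]=-\ell(\ell-1)E_{\ell+1}[\operatorname{div}\mathbf A],\qquad E_\ell[DP]=\ell(\ell-1)(\ell-2)E_{\ell+1}[P].
\end{equation}
In particular, every $E_\ell$ vanishes on $\mathcal B$.

\subsection{Upper bound}

Modulo the ideal $(m_1,m_2,m_3)$, the space $\mathcal S_d$ is spanned by the $N_d$ reduced monomials. The ideal vanishes on $G$, because $m_i(G)=M_{ii}/\det M=0$. The reduced monomials evaluate on \eqref{G} to distinct powers of $\epsilon_1$, with non-zero coefficients. Hence $P(G)=0$ for all $M$ implies $P\in(m_1,m_2,m_3)$.

Every polynomial is a divergence, so we may define $\beta:H_{d-1}\to H_d$ by $\beta(\operatorname{div}\mathbf A)=m\cdot\mathbf A$. To see that this is well defined, suppose that $\operatorname{div}\mathbf A=m\cdot\mathbf A'$ with $\operatorname{div}\mathbf A'=0$. Then $\mathbf A-D\mathbf A'$ is divergence-free, and so $m\cdot\mathbf A\in D\mathcal B+\mathcal B=\mathcal B$. The image of $\beta$ is the ideal modulo $\mathcal B$, and therefore
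\begin{equation}\label{dimH}
\dim H_d\le N_d+\dim H_{d-1}.
\end{equation}

We claim that a class $P\in H_d$ with $E_\ell[P]=0$ for all $\ell$ and $M$ is zero. The leading coefficient in $\ell$ gives $P(G)=0$, so $P=\beta(P')$. By \eqref{cayley} and polynomiality in $\ell$, we have $E_\ell[P']=0$ for all $\ell$. Induction on $\st$ gives $P'=0$, and the claim follows.

If $DP=0$ in $H_d$, the second identity in \eqref{cayley} and the claim give $P=0$. So $D$ is injective, and \eqref{dimH} yields $\dim\mathcal C_d\le N_d$.

\subsection{Lower bound}

By \eqref{cayley}, $E_2$ vanishes on $\mathcal B$ and on $D\mathcal S$, so it is a conserved structure. By \eqref{gen}, so is each $T_k$. It remains to show that the $T_k$ are linearly independent.

The only relation among the $\xi_i\sigma_j$ is $\det(\xi_i\sigma_j)=0$. If an entry of $d$ vanishes, one row or column is absent. The $T_k$ then contain disjoint sets of monomials in independent variables, and we are done.

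Otherwise, set $\epsilon_1=\tau$ and $\epsilon_2=\epsilon_3=1$. Let $\mathcal V_d$ be the span of the powers $\tau^{k-k_0}$ with $k$ in \eqref{range}. We must show that the map $P\mapsto F_P=(1+\tau)^{\st+2}E_2[P]$ is onto $\mathcal V_d$.

The functional $E_3$ is the Gaussian with three-component $\lambda_i$ and $\pi_i$. For these, all nine $\xi_i\sigma_j$ are independent. The same Wick expansion therefore shows that $P'\mapsto(1+\tau)^{\st}E_3[P']$ maps $\mathcal S_{d-1}$ onto $\mathcal V_{d-1}$. Since $E_2[\beta P']=-2E_3[P']$, the image of $F$ contains $(1+\tau)^2\mathcal V_{d-1}$. Now $N_{d-1}=N_d-2$ and $p_{\min}$ is unchanged, so this is the subspace of $\mathcal V_d$ with a double zero at $\tau=-1$. We only need two polynomials $F_P$ that are non-zero at $\tau=-1$ and have different logarithmic derivatives there.

At $\tau=-1$ the matrix $(1+\tau)G$ has rank one, being the cofactor matrix of a singular matrix up to scale. Hence, if $P$ is a monomial in spinor components, all its non-zero Wick pairings have the same weight at that point. The value of $\tau F_P'/F_P$ there is the mean of $k-k_0$ over these pairings.

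Let $P_{12}$ contain the second components of $\lambda_1$ and $\pi_2$ once each, and otherwise only first components. Define $P_{21}$ likewise with $\lambda_2$ and $\pi_1$. The two means of $k$ are
\[
1+\frac{(s_1-1)(\bar s_2-1)-s_2\bar s_1}{\st-1},\qquad-1+\frac{s_1\bar s_2-(s_2-1)(\bar s_1-1)}{\st-1}.
\]
They differ by $2S_3/(\st-1)\ne0$. This proves independence, and with it \eqref{basis} and the first line of \eqref{main}.

\section{Completeness in the unbalanced sector}\label{app:unbal}

Let $\kappa>0$, and write $\equiv$ for equality modulo $\sum_iX_i\mathcal R$. All relations below may be multiplied by off-diagonal $n_{ij}$. The $v$-degree of the monomial \eqref{mono} is $|a|$. From \eqref{X},
\begin{equation}\label{Xmono}
X_1(\alpha^ev^a)=\Big[(a_2-a_3+e_3-\kappa)v_1-e_1n_{31}\frac{\alpha_3}{\alpha_1}-a_2\frac{n_{12}n_{21}}{v_2}+a_3\frac{n_{13}n_{31}}{v_3}\Big]\alpha^ev^a .
\end{equation}

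\subsection{Removing the diagonal invariants}

Consider a monomial of positive $v$-degree. If it contains a factor $\alpha_iv_i$, then \eqref{schouten} lowers its $v$-degree. Otherwise $a_ie_i=0$ for all $i$. Suppose that $a_1>0$, so that $e_1=0$. Apply \eqref{Xmono} to the monomial divided by $v_1$. This lowers the $v$-degree unless $2a_2-e_2=2a_3-e_3$. As $e_2+e_3=2\kappa>0$, that equality forces $a_2=a_3=0$ and $e_2=e_3=\kappa$, so $\kappa$ is an integer.

For the surviving monomials, the cyclic images of \eqref{Xmono} together with \eqref{schouten} give
\begin{align*}
X_2\big(v_1^{a_1}\alpha_2^{\kappa+1}\alpha_3^{\kappa-1}\big)&=(a_1+\kappa)\,n_{32}\,v_1^{a_1}(\alpha_2\alpha_3)^\kappa+\dots,\\
X_3\big(v_1^{a_1}\alpha_2^{\kappa-1}\alpha_3^{\kappa+1}\big)&=-(a_1+\kappa)\,n_{23}\,v_1^{a_1}(\alpha_2\alpha_3)^\kappa+\dots,
\end{align*}
where the omitted terms have lower $v$-degree. So the $v$-degree can be lowered unless $\nu_{23}=\nu_{32}=0$ as well. The degrees then identify the monomial as $\Theta$ in \eqref{Theta}, which exists only if $\delta>0$ and $s_2,s_3\ge\kappa$.

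By induction, the quotient in \eqref{coker} is spanned by $v$-free monomials and by the cyclic images of $\Theta$. By \eqref{deg}, $v$-free monomials exist only when the triangle inequalities hold. If an inequality fails, it is the only one that does, and the quotient is spanned by the corresponding $\Theta$ or is zero. This gives the required upper bound in that case.

\subsection{Inside the triangle}

Assume now that the triangle inequalities hold, so that no $\Theta$ occurs.

\paragraph{Existence of a $v$-free monomial.}
Join the vertices $i$ and $j$ of a triangle by $S_i+S_j-S_l$ edges. These numbers are integers, because $\sum S_i=\sum\bar s_i+2\kappa$. At vertex $i$, label $s_i$ edge ends by $\lambda_i$ and the other $\bar s_i$ by $\pi_i$. There are $2\kappa$ more $\lambda\lambda$ edges than $\pi\pi$ edges. Any two edges share a vertex, and swapping their labels there turns a $\lambda\lambda$ edge and a $\pi\pi$ edge into two mixed edges. Repeating this removes all $\pi\pi$ edges and leaves a $v$-free monomial.

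\paragraph{Relations.}
For $|e|=2\kappa-1$, apply \eqref{Xmono} to $\alpha_1\alpha^e$ and use \eqref{schouten}. This gives
\begin{equation}\label{move}
(\kappa-e_3)\,\alpha_2n_{21}\,\alpha^e\equiv(\kappa-e_2)\,\alpha_3n_{31}\,\alpha^e
\end{equation}
and its cyclic images. A $v$-free monomial of degree $d$ is specified by $q=(\nu_{21},\nu_{32},\nu_{13})$. The constraints are $0\le q_i\le\bar s_i$ and $e_i\ge0$, where
\[
e_1=2\kappa-s_1+\bar s_2-q_2+q_3
\]
and cyclically. The relations \eqref{move} link precisely those monomials that differ by one unit in one $q_i$.

\paragraph{Connectivity.}
The set of allowed $q$ is connected by unit steps. For integer $\kappa$, so is its \emph{central} part, where all $e_i\le\kappa$. Indeed, both sets are defined by bounds on the $q_i$ and on their differences, so both are closed under componentwise maxima. It is enough to show that for $q\le q'$ and $q\ne q'$, some $q_i<q_i'$ can be raised.

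If raising $q_i$ is blocked, a bound on some $q_i-q_j$ is saturated, and then $q_j<q_j'$ too. If every such index were blocked, there would be a cycle of saturated bounds. A two-cycle would require $e_i=0=\kappa$. A three-cycle would require all $e_i=0$ or all $e_i=\kappa$. Each contradicts $|e|=2\kappa>0$.

\paragraph{Conclusion.}
A coefficient in \eqref{move} vanishes only on a step between $e_i=\kappa$ and $e_i=\kappa+1$ for some $i$. No such step exists if $\kappa$ is a half-integer. None exists if some $s_i<\kappa$ either, since then $e_i>\kappa$ throughout by \eqref{deg}, and the other two exponents are below $\kappa$. In these cases all $v$-free monomials are proportional in the quotient.

Finally, let $\kappa$ be an integer with all $s_i\ge\kappa$. A monomial with $e_1>\kappa$ has $\nu_{12}+\nu_{13}>0$ by \eqref{deg}, so there is a step that lowers $e_1$. The corresponding relation expresses it as a multiple of the next monomial, and the multiple is zero when the next one has $e_1=\kappa$. Thus central monomials exist, and all others vanish in the quotient. The central ones are connected by relations with non-zero coefficients, so they are proportional. In every case $\dim\mathcal C_d\le1$.

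\section{Performing the logarithmic transform}\label{app:log}

In the frame, all six spinors are points on one $\mathbb{CP}^1$. We denote their values in a generic affine coordinate by $\lambda_i$ and $\pi_j$. The logarithms of \cite{CK} depend on generic reference points $l_i$ and $l_j'$. Up to constants they are
\[
\log t_{ij}=\log\frac{\lambda_i-\pi_j}{(\lambda_i-l_i)(\pi_j-l_j')}.
\]
The prescription in Appendix B of \cite{CK} takes residues in the order
\[
\pi_3=\lambda_1,\quad\lambda_3=\pi_2,\quad\pi_1=\lambda_2,\quad\lambda_1=l_3',\quad\pi_2=\lambda_2,\quad\lambda_2=l_3'.
\]
By linearity we may take the polynomial $P\,t_{12}^At_{23}^Bt_{31}^C$ to be a product of polynomials in single variables. The log-free integrand is then a product $\Omega_{13}\Omega_{32}\Omega_{21}$ of forms
\[
\Omega=\frac{h(\lambda)h'(\pi)\,d\lambda\,d\pi}{(\lambda-\pi)^{n+2}},\qquad\deg h,\deg h'\le n .
\]
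Write $[\Omega]$ for the sphere integral \eqref{sphere}, normalised to $1$ for $n=0$ and $h=h'=1$.

The form $\Omega$ has no residue in either variable. Differentiating in $\zeta$ shows that
\begin{equation}\label{line}
\Res_{\pi=\lambda}\ \Omega\,\log\frac{\pi-\zeta}{\pi-l}=\int_{\pi=l}^{\pi=\zeta}\Omega .
\end{equation}
This is a one-form in $\lambda$ with poles only at $\zeta$ and $l$, and its principal part at $l$ is independent of $\zeta$. Its residue at $\zeta$ has zero $\zeta$-derivative, so it is an invariant bilinear form in $(h,h')$. Evaluating on the numerator $(\lambda-\pi)^n$ identifies this residue as $[\Omega]$. The residue at $l$ is $-[\Omega]$.

Say that $g(\pi)$ has \emph{strength} $\gamma$ if $g-\gamma\log\frac{\pi-\zeta}{\pi-l}$ is rational with poles only at $\zeta$ and $l$. Then
\begin{equation}\label{strength}
\Res_{\lambda=\zeta}\ \Res_{\pi=\lambda}\ g\,\Omega=\gamma\,[\Omega].
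\end{equation}
Indeed, each partial fraction of the rational part produces a one-form in $\lambda$ with at most one pole on $\mathbb{CP}^1$, and such a form has no residue.

By \eqref{line}, the first two residues give $F_1=\int_{l_3'}^{\lambda_2}\Omega_{13}$ and $F_2=\int_{l_3}^{\pi_1}\Omega_{32}$. The residue of $F_1\log t_{12}$ at $\lambda_1=l_3'$ is a function $g(\pi_2)$, independent of $\lambda_2$. It has strength $-[\Omega_{13}]$ for $(\zeta,l)=(l_3',l_2')$.

In the remaining integral the $\pi_2$ circle surrounds the $\pi_1$ circle. We may therefore integrate over $\pi_2$ first, picking up the pole of $F_2$ at $\pi_2=\pi_1$. The result is $[\Omega_{32}]\,g(\pi_1)$ plus polynomial multiples of derivatives of $g$. It is regular at infinity, because the construction does not depend on the affine coordinate. It thus has strength $-[\Omega_{13}][\Omega_{32}]$.

Applying \eqref{strength} to $\Omega_{21}$ gives $-[\Omega_{13}][\Omega_{32}][\Omega_{21}]$. This is $\Phi_p[P]$, up to a constant fixed by the orientations and the normalisation of the measure.

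\end{document}
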